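\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\newcommand{\ku}{\Bbbk}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\toba}{\mathscr B}
\newcommand{\htoba}{\widehat{\mathscr B}}
\newcommand{\wtoba}{\widetilde{\mathscr B}}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\Jc}{\mathcal J}
\newcommand{\Oc}{\mathcal O}
\newcommand{\yd}{{}^{\ku G}_{\ku G}\mathcal{YD}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Rel}{\operatorname{Rel}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ot}{\otimes}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
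\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{step}{Step}

\begin{document}
\title[Eminent pre-Nichols algebras over groups]{Eminent pre-Nichols algebras of finite-dimensional Nichols algebras over arbitrary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Yetter-Drinfeld modules over groups with finite-dimensional Nichols algebra admit an eminent pre-Nichols algebra. The group is arbitrary, and the module need not be simple, connected or of diagonal type. The only obstructions are four types of connected components, two of them over non-abelian groups, and a pair of isolated points with label $-1$. For every other connected module of non-diagonal type, the eminent pre-Nichols algebra is a universal central extension of the Nichols algebra, and its central Hopf subalgebra parametrizes all finite GK-dimensional pre-Nichols algebras.
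\end{abstract}
\maketitle

\section{Introduction}

Let $\ku$ be an algebraically closed field of characteristic zero. In the classification of pointed Hopf algebras with finite Gelfand-Kirillov dimension ($\GK$), one has to find the possible diagrams with a given infinitesimal braiding. By duality this leads to the pre-Nichols algebras with finite $\GK$ of a Yetter-Drinfeld module $V$ over a group. Following Andruskiewitsch and Sanmarco \cite{ASa}, such an algebra is \emph{eminent} if it projects onto all the others.

For diagonal braidings the problem was studied in \cite{ASa,ACS1,ACS2}. The outcome is the theorem of Angiono, Campagnolo and Sanmarco \cite[Theorem 1.2]{ACS2}: if $V$ is of diagonal type, its diagram is connected, $\dim\toba(V)<\infty$, and $V$ is not of Cartan type $A_\theta$ or $D_\theta$ with $q=-1$, then an eminent pre-Nichols algebra exists. It is the distinguished one of \cite{An2}, or in a few cases a central extension of it. That theorem assumed a conjecture which Angiono and Garc\'ia Iglesias later proved \cite{AG}. Infinite-dimensional Nichols algebras were then treated in \cite{C}, and posets of multigraded pre-Nichols algebras in \cite{AC}. The cases with $q=-1$ are recorded as open in \cite{AC,AHV}.

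Over non-abelian groups, Heckenberger and Vendramin classified the finite-dimensional Nichols algebras of connected non-simple modules \cite{HV1,HV2}. Finite-dimensional pre-Nichols algebras, which govern generation in degree one, are studied in \cite{ALS,AGu,X}. Here we consider those of finite $\GK$, and we remove from \cite[Theorem 1.2]{ACS2} the hypotheses of diagonal type and connectedness, as well as the excluded cases.

Connected components are defined in \S\ref{subsec:group}. The types $\alpha_2$ and $\alpha_3$ of \cite{HV2} are sums of two or three simple modules of dimension two, with Nichols algebras of dimension $2^6$ and $2^{12}$.

\begin{theorem}\label{thm:main}
Let $V$ be a Yetter-Drinfeld module over a group such that $\dim\toba(V)<\infty$. Then $V$ has an eminent pre-Nichols algebra if and only if both of the following hold:
\begin{enumerate}[leftmargin=*,label=\rm(\alph*)]
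\item no connected component of $V$ is of Cartan type $A_2$ or $A_3$ with $q=-1$, or of type $\alpha_2$ or $\alpha_3$;
\item at most one component is a point with label $-1$.
\end{enumerate}
In that case it is the braided tensor product of the eminent pre-Nichols algebras of the components.
\end{theorem}

The next result deals with the components that are not covered by \cite{ACS2}. An object $X$ is \emph{transparent} if $c^2=\id$ on $X\ot V$.

\begin{theorem}\label{thm:structure}
Let $V$ be connected with $\dim\toba(V)<\infty$. Assume either that $V$ is not of diagonal type, nor of type $\alpha_2$ or $\alpha_3$, or that $V$ is of simply-laced Cartan type with $q=-1$ and rank at least $4$.
\begin{enumerate}[leftmargin=*,label=\rm(\roman*)]
\item There is an eminent pre-Nichols algebra $\htoba(V)$. It is a braided central extension $\Zc\hookrightarrow\htoba(V)\twoheadrightarrow\toba(V)$, where $\Zc$ is generated by at most $r$ skew-commuting elements, and $r$ is the dimension of the transparent part of the space of minimal relations of $\toba(V)$.
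\item The map $\mathfrak a\mapsto\htoba(V)/\mathfrak a\htoba(V)$ is a bijection from the graded braided Hopf ideals of $\Zc$ onto the pre-Nichols algebras of $V$ with finite $\GK$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:structure}]
Theorem \ref{thm:structure} follows from Propositions \ref{prop:universal}, \ref{prop:ADE} and \ref{prop:nondiagonal}.

Assume (a) and (b). Each component has an eminent pre-Nichols algebra: a polynomial ring if it is a point, and otherwise the one given by \cite{ACS2,AG} or by Theorem \ref{thm:structure}. Being unique, it is stable under rescaling the simple summands, hence multigraded. So the braided tensor product of these algebras is a pre-Nichols algebra of $V$ with finite $\GK$. It is eminent by Lemma \ref{lem:split}.

If (a) or (b) fails, Proposition \ref{prop:exceptions} applies to a sum $V'$ of one or two components. Tensor the algebras given there with the Nichols algebra of the other components. In a common cover of these products, the subalgebra generated by $V'$ has infinite $\GK$.
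\end{proof}

As in \cite{ASa,ACS1,ACS2}, the basic move is to adjoin to $V$ a relation that does not vanish, an idea that goes back to \cite{AS}. Over non-abelian groups there is no general list of relations to check. We use instead a constraint on their labels, together with the fact that finite $\GK$ forces a finite Weyl groupoid. For diagonal type this fact is the theorem of \cite{AG}. We know of no published proof for non-abelian groups, so we include one. No classification of simple modules with finite-dimensional Nichols algebra is needed.

We do not compute the exact number of generators of $\Zc$ in general (see Remarks \ref{rem:primitive} and \ref{rem:gamma} for some cases), and we do not list the pre-Nichols algebras of the four exceptional types.

Section \ref{sec:prelim} contains reductions and the results that we quote. Section \ref{sec:growth} relates growth to Weyl groupoids, and Section \ref{sec:central} constructs the universal central extension. In Section \ref{sec:relations} we show that pre-Nichols algebras of finite $\GK$ are central extensions. The exceptions are treated in Section \ref{sec:exceptions}.

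\section{Preliminaries}\label{sec:prelim}

\subsection*{Notations}
We refer to \cite{HS} for Nichols algebras, reflections and Weyl groupoids. Set $\I=\{1,\dots,\theta\}$ and let $(\alpha_i)_{i\in\I}$ be the canonical basis of $\Z^\theta$. \emph{Multigraded} means $\N_0^\theta$-graded. A pre-Nichols algebra of $V$ is a quotient of $T(V)$ by an $\N_0$-graded braided Hopf ideal contained in the defining ideal $\Jc$ of $\toba(V)$. It \emph{covers} another one if it projects onto it by a map that is the identity on $V$. Its $\GK$ is finite if and only if its Hilbert function is polynomially bounded. We write $x_{i_1\cdots i_k}=(\ad_cx_{i_1})x_{i_2\cdots i_k}$.

\subsection{The group of a Yetter-Drinfeld module}\label{subsec:group}
Let $V$ be a finite-dimensional Yetter-Drinfeld module over a group. Let $G\subset\GL(V)$ be generated by the operators through which the support acts. Then $V\in\yd$, with the same braiding. Distinct elements of $G$ act on $T(V)$ by linearly independent operators. Hence braided ideals of $T(V)$ are subobjects in $\yd$, and every pre-Nichols algebra is a Hopf algebra in $\yd$.

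Since $G$ is generated by a finite union of finite conjugacy classes, its center has finite index $m$. The transfer $g\mapsto g^m$ is a homomorphism into the center.

If $X$ is simple, then $g$ acts on $X_g$ by a scalar $q_X$, the \emph{label} of $X$. The operator $\vartheta$ that acts on each component $X_g$ by $g$ satisfies
\begin{equation}\label{eq:twist}
\vartheta_{X\ot Y}=c^2(\vartheta_X\ot\vartheta_Y).
\end{equation}

Suppose that $V=\bigoplus_{i\in\I}M_i$ with $M_i$ simple. A \emph{twist} of $V$ is obtained by multiplying $c$ on $M_i\ot M_j$ by scalars $\sigma_{ij}$ with $\sigma_{ii}=\sigma_{ij}\sigma_{ji}=1$. Twisting gives a bijection between multigraded pre-Nichols algebras. It preserves Hilbert series, labels, double braidings and commutators in $G$.

\begin{lemma}\label{lem:finite}
If $\dim\toba(V)<\infty$, then all tensor powers of $V$ are semisimple, and some twist of $V$ has finite group $G$.
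\end{lemma}

\begin{proof}
Let $0\ne U\subset V$ be a subobject. The top component $\toba^D(U)=\ku\Lambda$ is one-dimensional. Say that $\Lambda$ has $G$-degree $a$ and $g\Lambda=\chi(g)\Lambda$. Let $x\in U_g$. The components of bidegrees $(D,1)$ and $(1,D)$ of the equations $\Delta(x\Lambda)=\Delta(\Lambda x)=0$ give, respectively,
\[
xy=\chi(g)\,y\,(g\cdot x),\qquad xy=y\,(a^{-1}g^{-1}\cdot x),\qquad y\in\toba^{D-1}(U).
\]
Since multiplication into the top degree is a perfect pairing, we obtain Radford's formula:
\begin{equation}\label{eq:radford}
\chi(g)\,ag^2\cdot x=x.
\end{equation}

Let $\Oc\ne\Oc'$ be conjugacy classes in $\supp V$, let $z,z'$ be the $m$-th powers of their elements, and put $V_\Oc=\bigoplus_{g\in\Oc}V_g$. Apply \eqref{eq:radford} to $V_\Oc$ and to $V_\Oc\oplus V_{\Oc'}$, and raise it to the $m$-th power. We find that $z^{D+2}$ and $z^{e+2}z'^{e'}$ are scalars on $V_\Oc$. Here $e,e'>0$ count the letters of $\Lambda$ in each class. Thus $z$ and $z'$ are diagonalizable on $V_\Oc$. Such elements generate a central subgroup of finite index, so semisimplicity follows by averaging.

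Now write $V=\bigoplus M_i$. For $g\in\supp M_i$, let $g^m$ act on $M_j$ by the scalar $z_{ij}$. Formula \eqref{eq:radford} for $M_i$ and for $M_i\oplus M_j$ gives $z_{ii}^{2D+2}=1$ and $z_{ii}^{2e+2}(z_{ij}z_{ji})^{e'}=1$. Twist so that $z_{ij}=1$ for $i<j$. Then all $z_{ij}$ are roots of unity. The new group is generated by a finite normal set of torsion elements, so it is finite.
\end{proof}

From now on $V=\bigoplus_{i\in\I}M_i$ with $M_i$ simple, and $\dim\toba(V)<\infty$ except in Section \ref{sec:growth}. Thus $V$ is of diagonal type if and only if $G$ is abelian, and the labels $q_i=q_{M_i}$ differ from $1$. A \emph{point} is a one-dimensional summand. Join $i\ne j$ if $c^2\ne\id$ on $M_i\ot M_j$. The connected components of this graph define the \emph{components} of $V$.

If $c^2(x\ot y)=x\ot y$, with $x,y\neq0$ of degrees $g,h$, then $g$ and $h$ commute, $hx=\lambda x$ and $gy=\lambda^{-1}y$ for some scalar $\lambda$. This has two consequences.
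\begin{itemize}[leftmargin=*]
\item A simple transparent object is one-dimensional.
\item If $M_i$ and $M_j$ lie in different components, then $c$ is a multiple of the flip on $M_i\ot M_j$. So each $M_i$ stays simple over the subgroup generated by the support of its component.
\end{itemize}

For $\alpha=\sum a_i\alpha_i$ put $\rho(\alpha)=\prod q_i^{a_i}$. Let $R$ be a multigraded pre-Nichols algebra. The automorphism $S^2$ of $R\#\ku G$ acts on primitive elements of $R$ by $\vartheta^{-1}$, hence on $R^\alpha$ by $\rho(\alpha)^{-1}$. We get the well-known constraint
\begin{equation}\label{eq:label}
q_W=\rho(\alpha)\qquad\text{for every simple }W\subset\Pc(R)\cap R^\alpha.
\end{equation}

\subsection{Hilbert series and subquotients}
We take Hilbert series $\Hc_R=\sum[R^\alpha]t^\alpha$ with coefficients in the Grothendieck ring, and similarly for $\N_0$-gradings. If $\pi\colon R\to R'$ is a surjection of graded connected Hopf algebras in $\yd$ and $K=R^{\co\pi}$, then $R\simeq K\ot R'$ as graded $K$-modules and $\ker\pi=K^+R$. Moreover, every normal Hopf subalgebra arises as such a $K$ \cite[Proposition 3.6]{A+}.

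Given a pre-Nichols algebra $R$, replace its defining ideal by the initial ideal for the lexicographic order on $\N_0^\theta$. This gives a multigraded pre-Nichols algebra, the \emph{degeneration} of $R$. It has the same $\N_0$-graded Hilbert series, and it covers every multigraded algebra that $R$ covers.

The following construction is a version of the subquotients used in \cite{AAH2,AG}. Let $R$ be a multigraded pre-Nichols algebra and let $\phi\colon\Z^\theta\to\R$ be additive. Write $R^{\phi\ge0}=\bigoplus_{\phi(\alpha)\ge0}R^\alpha$, and so on, and set
\[
R_\ge=\Delta^{-1}(R\ot R^{\phi\ge0}),\quad R_>=\Delta^{-1}\big(R\ot(\ku\oplus R^{\phi>0})\big),\quad R_\phi=R_\ge\cap R^{\phi=0}.
\]

\begin{lemma}\label{lem:slice}
The subalgebra $R_\phi$ is a graded connected Hopf algebra, whose coproduct is the component of $\Delta$ in $R^{\phi=0}\ot R^{\phi=0}$. Moreover $R_\ge\simeq R_>\ot R_\phi$ as multigraded objects.
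\end{lemma}

\begin{proof}
By coassociativity, $R_\ge$ is a left coideal subalgebra contained in $R^{\phi\ge0}$. Let $\delta$ be the component of $\Delta$ in $R\ot R^{\phi=0}$. It is multiplicative and coassociative on $R_\ge$, and $\delta(R_\ge)\subset R_\ge\ot R_\phi$. So $R_\phi$ is a connected bialgebra and $R_\ge$ is a Hopf module over it, with coinvariants $R_>$. Apply the fundamental theorem of Hopf modules.
\end{proof}

\subsection{Results from the literature}

\begin{lemma}\label{lem:known}
\begin{enumerate}[leftmargin=*,label=\rm(\alph*)]
\item \cite[Lemma 2.8]{ASa} If $R$ is a graded braided Hopf algebra and $U\subset\Pc(R)$ is a braided subspace, then $\GK\toba(U)\le\GK R$.
\item \cite{AAH1,AAH2} Let $U$ be of diagonal type. If a vertex with label $1$ has a neighbor, or if $U$ is of affine Cartan type, then $\GK\toba(U)=\infty$.
\end{enumerate}
\end{lemma}

We need the following features of the classification in characteristic zero.

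\begin{theorem}[{\cite[Theorem 2.1]{HV1}, \cite[Theorem 2.5]{HV2}}]\label{thm:HV}
Let $N=(N_1,\dots,N_r)$, $r\ge2$, be a connected tuple of simple Yetter-Drinfeld modules whose support generates a non-abelian group, over which they are taken. Assume that $N$ admits all reflections and has finite Weyl groupoid. Then $\dim\toba(N)<\infty$, and every entry of dimension $>1$ has label $-1$. Up to reordering, one of the following holds.
\begin{enumerate}[leftmargin=*,label=\rm(\arabic*)]
\item $N$ is \emph{folded}, that is, of type $\alpha_r$, $\gamma_r$, $\delta_r$, $\varepsilon_r$ or $\varphi_4$. All labels are $-1$ and all entries have dimension $\le2$. A connected subtuple with non-commutative support is again folded.
\item $r=2$, $|\supp N_2|\le2$, and one of the following holds:
\begin{itemize}
\item $\supp N_1$ has three elements, on which $\supp N_1$ acts by odd permutations and $\supp N_2$ by even ones;
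\item $\supp N_1$ has four elements, and $N_2$ is a point with label of order $6$;
\item $\supp N_1$ is a decomposable rack with four elements.
\end{itemize}
\item $r=3$ and $N$ is a chain of type $\beta_3'$ or $\beta_3''$. Here $N_1$ is a point with label $p$ of order $6$, and $\supp N_3$ has three elements and acts on itself by transpositions. In type $\beta_3'$, $N_2$ is a point with label $p$, and $c^2=p^{-1}$ on $N_1\ot N_2$ and on $N_2\ot N_3$. In type $\beta_3''$, $\dim N_2=2$.
\end{enumerate}
\end{theorem}

A $2$-cocycle $\sigma$ on $G$ defines a braided monoidal autoequivalence $X\mapsto X^\sigma$ of $\yd$ that preserves the $G$-grading.

\begin{theorem}[{\cite[\S3, Theorem 3.18]{ALS}}]\label{thm:ALS}
Let $V$ be folded and let $G$ be finite. Then $[G,G]=\{1,\kappa\}$, and there is $\sigma$ such that $V^\sigma$ is of diagonal Cartan type with $q=-1$. Its diagram consists of two copies of $A_\theta$, $D_\theta$ or $E_\theta$ in types $\alpha_\theta$, $\delta_\theta$, $\varepsilon_\theta$. It is $A_{2\theta-1}$ in type $\gamma_\theta$ $(\theta\ge3)$, and $E_6$ in type $\varphi_4$.
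\end{theorem}

In type $\alpha_\theta$, each $M_i^\sigma$ has a homogeneous basis $y_i,y_i'$, of degrees $g_i,\kappa g_i$, such that the vectors $y_i\pm y_i'$ are eigenvectors of $G$ and span the two copies $V_\pm$ of $A_\theta$.

\section{Growth and Weyl groupoids}\label{sec:growth}

In this section $G$ is any finite group and $M=(M_1,\dots,M_\theta)$ is any tuple of simple objects in $\yd$. Let $\Hc$ be the multigraded Hilbert series of $\toba(M)$.

\begin{theorem}\label{thm:growth}
If $\GK\toba(M)<\infty$, then $M$ admits all reflections and its Weyl groupoid is finite.
\end{theorem}

We start with the Casimir argument behind the Weyl-Kac character formula.

\begin{lemma}\label{lem:casimir}
The coefficient of $t^\alpha$ in $\Hc^{-1}$ is a linear combination of simple objects with label $\rho(\alpha)$.
\end{lemma}

\begin{proof}
Let $A=\toba(M)\#\ku G$. Consider multigraded Yetter-Drinfeld modules $Y$ over $A$ with finite-dimensional components. The map $u(y)=S(y_{(-1)})y_{(0)}$ satisfies $u(ay)=S^2(a)u(y)$. Hence the operator $\Omega$ given by $\rho(\alpha)u$ on $Y^\alpha$ is $A$-linear. It is also natural in $Y$.

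Suppose that $\Omega=\id$ on $Y\neq 0$. Take a simple $X\subset Y^\alpha$ of lowest total degree. There $u=q_X^{-1}$, so $q_X=\rho(\alpha)$. The induced module $A\ot_{\ku G}X$, with coaction
\[
a\ot x\mapsto a_{(1)}x_{(-1)}S(a_{(3)})\ot a_{(2)}\ot x_{(0)},
\]
is a Yetter-Drinfeld module with Hilbert series $\Hc\,[X]t^\alpha$, and $\Omega=\id$ on it. It maps to $Y$. The kernel starts in higher degree, and the cokernel is smaller than $Y$ in the lowest degree. Iterating, we see that $\Hc_Y/\Hc$ is a combination of terms $[X]t^\alpha$ with $q_X=\rho(\alpha)$. Now take $Y=\ku$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
Fix $d$ such that $\dim\toba^{\le n}(M)=O(n^d)$.

\begin{step}
\emph{There is a factorization
\begin{equation}\label{eq:rays}
\Hc=\prod_\gamma h_\gamma(t^\gamma)
\end{equation}
over the primitive vectors $\gamma\in\N_0^\theta$, where each $h_\gamma(z)$ is the Hilbert series of a graded connected Hopf algebra in $\yd$. The tuple $M$ admits all reflections.}
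\end{step}

Choose real numbers $b_i$ that are linearly independent over $\mathbb Q$, and apply Lemma \ref{lem:slice} to $R=\toba(M)$ and $\phi_s(\alpha_i)=b_i-s$, $s\in\R$. The kernel of $\phi_s$ meets $\N_0^\theta$ in at most one ray. In bounded degree, $R_\ge$ decreases from $R$ to $\ku$ in finitely many jumps as $s$ grows, and $R_>$ at $s$ equals $R_\ge$ at $s+\epsilon$ for small $\epsilon$. This proves \eqref{eq:rays}. Taking logarithms, we see that $\Hc$ determines the factors.

Let $K$ be the algebra of coinvariants of $\toba(M)\to\toba(M_i)$. Its Hilbert series is the product of the factors with $\gamma\ne\alpha_i$, and it contains $(\ad_cM_i)^nM_j$ for $j\ne i$. If these spaces were nonzero for all $n$, then every $h_{n\alpha_i+\alpha_j}$ would have a nonzero linear term. We would get $\dim\toba^{\le n^2}(M)\ge2^n$, which is impossible.

So the reflection $R_iM$ exists. By \cite[Theorem 3.12]{AHS}, $\toba(R_iM)\simeq K\ot\toba(M_i^*)$, with $K^\alpha$ placed in degree $s_i(\alpha)$. Hence $\toba(R_iM)$ also has finite $\GK$, and we can iterate.

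Put $h_{-\gamma}=h_\gamma^*$, dualizing the coefficients, and $h_\gamma=1$ if $\gamma$ has coordinates of both signs. The last isomorphism gives $h^{R_iM}_{s_i\gamma}=h^M_\gamma$ for all primitive $\gamma$. Thus $h_\gamma\ne1$ for real roots. Also $h_{w\gamma}=h_\gamma$ for every $w$ in the group $\mathsf W\subset\GL_\theta(\Z)$ of automorphisms of $M$ in the Weyl groupoid.

\begin{step}
\emph{Let $w\in\mathsf W$. Only finitely many infinite orbits of $\langle w,-1\rangle$ have $h_\gamma\ne1$, and on them $h_\gamma$ is a polynomial. If $w$ has infinite order, then its spectral radius $\lambda$ is greater than $1$.}
\end{step}

Take $\gamma_1,\dots,\gamma_r$ in distinct infinite orbits. Let $d_s$ be the total dimension of a finite truncation of $h_{\gamma_s}$. For $L>\lambda$, the vectors $w^k\gamma_s$ have size $O(L^k)$. Using the factors of \eqref{eq:rays} attached to them for $0\le k<n$, we get
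\[
\dim\toba^{\le CL^n}(M)\ge(d_1\cdots d_r)^n
\]
for some constant $C$. Hence $d_1\cdots d_r\le\lambda^d$. All claims follow, since an element of infinite order has an infinite orbit through a simple root.

\medskip
Now let $M$ be a counterexample with $\theta$ minimal. Then $\theta\ge2$. As $G$ is finite, the Weyl groupoid has finitely many objects, so there are infinitely many real roots.

\begin{step}
\emph{For every $J\subset\I$ with $|J|=\theta-2$, some $w_J\in\mathsf W$ of infinite order fixes all $\alpha_j$, $j\in J$.}
\end{step}

We use the restriction of the root arrangement to a plane, as in \cite{CL}. Let $P$ be the plane of real linear forms that vanish on all $\alpha_j$, $j\in J$. Call a morphism $u$ with target $M$ \emph{adapted} if every $\alpha_j$, $j\in J$, is the image of a simple root. It defines a sector
\[
\{x\in P: x(u\alpha_k)\ge0\text{ for all }k\}.
\]
Each side of this sector corresponds to a subtuple of rank $\theta-1$, whose Weyl groupoid is finite by minimality. Compose $u$ with the longest element of that subtuple, and then with the longest element of the subtuple that corresponds to $J$. The result is an adapted morphism whose sector lies across the given side.

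Suppose that there are finitely many adapted morphisms. Then their sectors cover $P$. So one of them, say that of $u$, contains the form with value $-1$ on both simple roots outside $J$. Then $u^{-1}$ makes negative every positive real root outside $\Z J:=\sum_{j\in J}\Z\alpha_j$. Hence there are finitely many such roots. There are also finitely many real roots in $\Z J$, a contradiction.

Therefore infinitely many adapted morphisms have the same source and the same preimages of the $\alpha_j$, $j\in J$. So the pointwise stabilizer of these roots in $\mathsf W$ is infinite. An infinite subgroup of $\GL_\theta(\Z)$ has an element of infinite order.

\begin{step}
\emph{We have $\theta=2$.}
\end{step}

By Step 2, after squaring $w_J$ we may assume that its eigenvalues are $\lambda,\lambda^{-1},1,\dots,1$, with $\lambda>1$ irrational. Its fixed space is $\R J$. The real roots outside $\Z J$ lie in finitely many orbits of $\langle w_J,-1\rangle$. Hence the accumulation points of the real roots in projective space are exactly the eigenlines for $\lambda^{\pm1}$. These two lines, and their span $E$, are thus independent of $J$.

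If $\theta\ge3$, choose $J'\ne J$. The maps $w_J$ and $w_{J'}$ commute on $E$ and are trivial on $\R^\theta/E$. Their commutator is unipotent, so it is trivial by Step 2. Thus $w_{J'}$ preserves $\R J\simeq\R^\theta/E$, and so fixes it pointwise. This gives $\R J=\R J'$, a contradiction.

\medskip
So $\theta=2$. Also $c^2\ne\id$ on $M_1\ot M_2$, since the Weyl groupoid is infinite. Let $N$ be the exponent of $G$. Choose $w\in\mathsf W$ with $w\equiv\id\pmod N$ and with eigenvalues $\lambda^{\pm1}$, $\lambda>1$.

The complexified Grothendieck ring of $\yd$ is commutative and semisimple. Its characters $\chi$ satisfy $\chi(X^*)=\overline{\chi(X)}$ and $|\chi(X)|\le\dim X$. Consider the finitely many functions
\[
f(t)=\chi(\Hc)(\zeta_1t_1,\zeta_2t_2),\qquad \zeta_1^N=\zeta_2^N=1.
\]
They are holomorphic on the open unit bidisc.

\begin{step}
\emph{There is a relation $\sum_{f\in\mathcal F}c_f/f=0$, where $\mathcal F$ is a nonempty set of distinct functions of this form and all $c_f$ are nonzero.}
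\end{step}

Define linear forms $\ell_\alpha$ on the Grothendieck ring as follows: for $X$ simple, $\ell_\alpha(X)=0$ if $q_X=\rho(\alpha)$, and $\ell_\alpha(X)=1$ otherwise. They depend only on $\alpha$ modulo $N$. So $\ell_\alpha=\sum_{\chi,\zeta}c_{\chi,\zeta}\,\zeta^\alpha\chi$ for suitable constants $c_{\chi,\zeta}$. By Lemma \ref{lem:casimir},
\[
\sum_{\chi,\zeta}c_{\chi,\zeta}\big/\chi(\Hc)(\zeta t)=0.
\]
Group together the equal functions. The resulting coefficients are not all zero. Indeed, by \eqref{eq:twist},
\[
\sum_{\chi,\zeta}c_{\chi,\zeta}\,\zeta_1\chi(M_1)\,\zeta_2\chi(M_2)=\ell_{\alpha_1+\alpha_2}(M_1\ot M_2)>0,
\]
and $\zeta_i\chi(M_i)$ depends only on the function, being its coefficient of $t_i$.

\begin{step}
\emph{No such relation exists.}
\end{step}

Let $\gamma_1,\dots,\gamma_r\in\N_0^2$ represent the orbits of $\langle w,-1\rangle$ with $h_\gamma\ne1$. For $f$ as above, put $p_{f,s}(z)=\chi(h_{\gamma_s})(\zeta^{\gamma_s}z)$. By Step 2 this is a polynomial with constant term $1$. Let $\xi$ be uniformly distributed on the torus $|\xi_1|=|\xi_2|=1$, and put $t=e^{-\epsilon}\xi$ with $\epsilon=\lambda^{-n}$. By Step 1,
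\[
\log|f(t)|=\sum_{s=1}^r\sum_{k\in\Z}\log\big|p_{f,s}(r_{s,k}\,\xi^{w^k\gamma_s})\big|,\qquad r_{s,k}=e^{-\epsilon\|w^k\gamma_s\|_1}.
\]
Here $\|w^k\gamma_s\|_1$ is comparable to $\lambda^{|k|}$.

Fix $f\ne g$ in $\mathcal F$ and let $Y_n=\log|f(t)/g(t)|$. For $0\le a\le1$, let $\psi_{s,a}(z)$ be the function $\log|p_{f,s}(az)/p_{g,s}(az)|$ on the unit circle, minus its mean. It depends continuously on $a$ in $L^2$, and it is $O(a)$ as $a\to0$. Mean-zero functions of $\xi^\gamma$ and of $\xi^{\gamma'}$ are orthogonal when $\gamma,\gamma'$ are not proportional. Therefore
\begin{equation}\label{eq:birkhoff}
\Big\|Y_n-\mathbb EY_n-\sum_{|k|\le n}\Psi\circ w^k\Big\|_2^2=o(n),\qquad \Psi(\xi)=\sum_s\psi_{s,1}(\xi^{\gamma_s}),
\end{equation}
where $w$ acts on the torus by duality.

We claim that $\Psi\ne0$. The Hopf algebra with series $h_{\gamma_s}$ is finite-dimensional, so multiplication into its top degree $D$ is a perfect pairing. Hence $|p_{f,s}(z)|^2$ is a constant multiple of $z^{-D}p_{f,s}(z)^2$ for $|z|=1$, and likewise for $g$. So $\psi_{s,1}=0$ implies $p_{f,s}=p_{g,s}$. This cannot hold for all $s$, since $f\ne g$.

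We now use the central limit theorem for hyperbolic toral automorphisms \cite{L}. It says that if $\Phi$ is a real trigonometric polynomial with mean zero, then $(2n)^{-1/2}\sum_{|k|\le n}\Phi\circ w^k$ converges in law to a centered Gaussian, whose variance is the limit of the variances. Apply it to the functions $\Phi$ obtained by truncating the Fourier series of the $\psi_{s,1}$. The translates $\Phi\circ w^k$ are pairwise orthogonal, and so are those of $\Psi-\Phi$. Together with \eqref{eq:birkhoff}, this shows that $(Y_n-\mathbb EY_n)/\sqrt{2n}$ converges in law to a Gaussian of variance $\|\Psi\|_2^2>0$. In particular, for every $C$ the probability that $|Y_n|\le C$ tends to $0$.

On the other hand, at almost every point the relation of Step 5 forces the two smallest of the numbers $|f(t)|$, $f\in\mathcal F$, to have ratio bounded in terms of the $c_f$. As there are finitely many pairs $f,g$, this is a contradiction.
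\end{proof}

\section{The universal central extension}\label{sec:central}

In this section $\dim\toba(V)<\infty$ and no $M_i$ is transparent. This holds when $V$ is connected and $\dim V>1$. Since simple transparent objects are one-dimensional,
\begin{equation}\label{eq:notransparent}
V\ot X\text{ has no transparent summand if }X\text{ is transparent.}
\end{equation}
The space of minimal relations $\Rel=\Jc/(V\Jc+\Jc V)$ is finite-dimensional.

For a pre-Nichols algebra $R$, let $\pi\colon R\to\toba(V)$ be the projection and $K_R=R^{\co\pi}$. We say that $R$ is \emph{central} if $K_R$ is transparent. Since $\Hc_R=\Hc_{K_R}\Hc_{\toba(V)}$, this can be read from the Hilbert series. So $R$ is central if and only if its degeneration is. Pre-Nichols quotients of a central $R$ are central. Twisting preserves centrality.

\begin{lemma}\label{lem:central}
If $R$ is central, then $K=K_R$ is a braided central Hopf subalgebra, equal to ${}^{\co\pi}R$. There is a natural surjection $\Rel\to K^+/(K^+)^2$. Hence $\GK R<\infty$.
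\end{lemma}

\begin{proof}
The algebra $K$ is a left coideal, stable under $\ad_c$. So $[V,K]_c\subset K$, and $[V,K]_c=0$ by \eqref{eq:notransparent}.

For the same reason, the component $K\to V\ot K$ of the coaction $(\pi\ot\id)\Delta$ vanishes. As $\toba(V)$ is coradically graded, this coaction is trivial. Thus $K\subset{}^{\co\pi}R$, and equality holds by comparing Hilbert series. So $K$ is a coideal on both sides, hence a Hopf subalgebra.

Since $R$ is free over the central subalgebra $K$,
\[
\ker\pi/(V\ker\pi+\ker\pi\,V)=K^+R/K^+R^+\simeq K^+/(K^+)^2,
\]
and the left side is a quotient of $\Rel$. So $K$ is generated by finitely many one-dimensional subobjects, which skew-commute. Finally, $R$ is a finite module over $K$.
\end{proof}

\begin{prop}\label{prop:universal}
There is a central pre-Nichols algebra $\htoba(V)$ that covers all central ones. Put $\Zc=K_{\htoba(V)}$. The central pre-Nichols algebras correspond bijectively to the graded Hopf ideals $\mathfrak a\subset\Zc$ in $\yd$, via $\mathfrak a\mapsto\htoba(V)/\mathfrak a\htoba(V)$.

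Consequently, if every pre-Nichols algebra of finite $\GK$ is central, then the conclusions of Theorem \ref{thm:structure} hold.
\end{prop}

\begin{proof}
Let $R_1,\dots,R_k$ be central. The iterated coproduct gives an algebra map $\Phi\colon T(V)\to R_1\ot\cdots\ot R_k$ into the braided tensor product. Let $I$ be the intersection of the kernels of all such maps. If $\Phi$ and $\Phi'$ are of this form, so is $(\Phi\ot\Phi')\Delta$. Hence $I$ is a graded Hopf ideal. The quotient $\htoba(V)=T(V)/I$ covers all central pre-Nichols algebras.

Let $x\in\Zc$. The last tensor factor of $\Phi(x)$ lies in $K_{R_k}$. By Lemma \ref{lem:central} it is also coinvariant on the left. By coassociativity, the previous factor then lies in $K_{R_{k-1}}$. Continuing, we get $\Phi(\Zc)\subset K_{R_1}\ot\cdots\ot K_{R_k}$. The maps $\Phi$ separate the elements of $\htoba(V)$, so $\Zc$ is transparent.

If $R$ is central, the map $\Zc\to K_R$ is onto by Lemma \ref{lem:central}. Let $\mathfrak a$ be its kernel. Since $\htoba(V)$ is free over $\Zc$, the quotient $\htoba(V)/\mathfrak a\htoba(V)$ has the same Hilbert series as $R$, so it equals $R$. Freeness also gives $\mathfrak a\htoba(V)\cap\Zc=\mathfrak a$ for every $\mathfrak a$.
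\end{proof}

\begin{remark}\label{rem:primitive}
Suppose that $\Jc$ is generated by a subobject $X\oplus Y$ of primitive elements of $T(V)$, where $X$ is transparent and $Y$ has no transparent summand. This is the case when $\toba(V)$ is quadratic. Then
\[
\htoba(V)=T(V)/\langle Y,\ [V,X]_c\rangle .
\]
Indeed, the right side is central. In any central $R$, the image of $X\oplus Y$ lies in $K_R$, so these relations hold.
\end{remark}

\begin{lemma}\label{lem:witness}
Let $R$ be a multigraded pre-Nichols algebra that is not central. Then some multigraded pre-Nichols quotient $\overline R$ has a simple, homogeneous, non-transparent subobject $W\subset\Pc(\overline R)$ of degree $\ge2$. Moreover, $W$ is a graded quotient of $\Rel$, or a quotient of $V\ot X$ with $X$ transparent.
\end{lemma}

\begin{proof}
Let $n$ be the least total degree in which $K_R$ is not transparent. The lowest component $P$ of $\ker\pi$ has degree $\le n$. It is primitive, and it is a quotient of $\Rel$. If $P$ is not transparent, take $W\subset P$. If $P$ is transparent, then $[V,P]_c$ is primitive; if it is nonzero, take $W$ inside it and use \eqref{eq:notransparent}.

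In the remaining case, $P$ generates a transparent central Hopf subalgebra $Z$. For $R'=R/Z^+R$ we have $\Hc_{K_R}=\Hc_Z\Hc_{K_{R'}}$. So $R'$ has the same $n$, and smaller dimension in degrees $\le n$. We conclude by induction.
\end{proof}

\section{Relations in finite GK-dimensional pre-Nichols algebras}\label{sec:relations}

Throughout this section $\dim\toba(V)<\infty$, and $R$ is a pre-Nichols algebra of $V$ with $\GK R<\infty$.

\subsection{Different components}

\begin{lemma}\label{lem:split}
Let $M_i$ and $M_j$ lie in different components, which are not both points with label $-1$. Then $[M_i,M_j]_c=0$ in $R$.
\end{lemma}

\begin{proof}
The space $[M_i,M_j]_c$ is primitive. Suppose that it contains a simple object $W$. Then $W$ is isomorphic to a summand of $M_i\ot M_j$, and $q_W=q_iq_j$ by \eqref{eq:twist}. Also $\GK\toba(V\oplus W)<\infty$ by Lemma \ref{lem:known}.

Suppose first that both components are of diagonal type. By \cite[Proposition 3.2]{ASa}, the commutator of two unjoined points with labels $\ne1$ vanishes in $R$ unless both labels are $-1$. So $q_W=1$. One of $i,j$ has a neighbor, which is then joined to $W$. This contradicts Lemma \ref{lem:known}.

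Now suppose that the component $V'$ of $M_i$ is not of diagonal type. Twisting $V\oplus W$, we may assume that $G$ is finite. The support of $V'$ acts on $M_j$ by scalars. Hence contraction with a suitable homogeneous functional on $M_j$ maps $W$ onto $M_i$. It follows that $\dim W\ge\dim M_i$ and that $W$ is joined to $V'$. Let $N$ be the component of $(M_1,\dots,M_\theta,W)$ that contains $V'$ and $W$. By Theorem \ref{thm:growth}, Theorem \ref{thm:HV} applies to $N$.

If $\dim M_i>1$, or if $N$ is folded, then $q_W=q_i=-1$. Otherwise $V'$ has rank at least $2$, so $N$ is as in case (3). As $V'$ is connected and not diagonal, $W=N_1$ and $M_i=N_2$. Thus $q_W=q_i=p$. In all cases $q_j=1$, a contradiction.
\end{proof}

\subsection{Simply-laced Cartan type with $q=-1$}
This case is needed for the folded types. Partial results appear in \cite[\S5]{ASa}.

\begin{prop}\label{prop:ADE}
Let $V$ be of Cartan type with $q=-1$, with all components simply-laced of rank at least $4$. Then $R$ is central.
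\end{prop}

\begin{proof}
We may assume that $R$ is multigraded. By Lemma \ref{lem:split}, $R$ is a quotient of the braided tensor product of the subalgebras generated by the components. So we may also assume that $V$ is connected. Let $(\,,)$ be the invariant form on the root lattice, with $(\alpha_i,\alpha_i)=2$. Elements of degrees $\beta,\gamma$ have double braiding $(-1)^{(\beta,\gamma)}$. An element of degree $\beta$ has label $(-1)^{(\beta,\beta)/2}$. We use Lemma \ref{lem:known} without further mention.

\smallskip
\emph{Types $D$ and $E$.} Suppose that $R$ is not central, and take $W$ as in Lemma \ref{lem:witness}. It has a neighbor, so its label is $-1$. We claim that there is a positive root $\eta$ such that $W$ is joined to $j$ exactly when $(\eta,\alpha_j)$ is odd.

If $W$ is a quotient of $V\ot X$, take a simple root. Otherwise, recall that $\Jc$ is generated by the squares of the root vectors and by the commutation relations between pairs of them \cite{An1}. So $W$ has degree $\gamma+\gamma'$ for some positive roots $\gamma,\gamma'$. As its label is $-1$, we have $(\gamma,\gamma')=\pm1$. Then $\gamma+\gamma'$ is congruent to a root modulo $2$, which proves the claim.

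The diagram of $V\oplus W$ is of Cartan type and has no affine subdiagram. In particular $W$ has exactly one neighbor. If $\eta$ is not simple, then all $(\eta,\alpha_j)$ lie in $\{0,\pm1\}$ and exactly one is nonzero. So $\eta$ is dominant, and the diagram is the extended Dynkin diagram. If $\eta$ is simple, then $W$ duplicates an end vertex, and this produces a subdiagram of affine type $D$. Both cases are impossible.

\smallskip
\emph{Type $A$.} The distinguished pre-Nichols algebra $\wtoba$ is presented by
\[
x_{ik}=0\ \ (|i-k|>1),\qquad x_{jji}=0\ \ (|i-j|=1),\qquad [x_{ijk},x_j]_c=0,
\]
where $i,j,k$ are consecutive in the last relation. The algebra $K_{\wtoba}$ is generated by the squares of the root vectors, so $\wtoba$ is central \cite{AD,An2}. It remains to check these relations in $R$.

Let $|i-k|>1$. Since $\theta\ge4$, some vertex $l$ is adjacent to exactly one of $i,k$. The primitive element $x_{ik}$ has label $1$ and is joined to $l$. So $x_{ik}=0$.

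Let $j$ be an end vertex and $i$ its neighbor. The primitive element $x_{jji}$ has the same label and neighbors as $x_i$, so it would create a $4$-cycle. Hence $x_{jji}=0$.

Finally, let $i,j,k$ be consecutive. After twisting we may assume that $q_{ij}=q_{kj}=-1$ and $q_{ji}=q_{jk}=q_{ik}=q_{ki}=1$. For $a\in\{i,k\}$ we have
\[
\Delta(x_{ja})=x_{ja}\ot1+1\ot x_{ja}+2x_j\ot x_a,\qquad x_{jja}=x_jx_{ja}+x_{ja}x_j .
\]
Put $y=x_{ji}x_{jk}-x_{jk}x_{ji}$. Using $x_{ik}=0$, we compute
\begin{equation}\label{eq:y}
\Delta(y)=y\ot1+1\ot y+2x_{jji}\ot x_k-2x_{jjk}\ot x_i.
\end{equation}
Let $\phi(\alpha_i)=\phi(\alpha_k)=1$ and $\phi(\alpha_j)=-1$, and let $\phi$ vanish on the other simple roots. With $l$ as above, $y$ and $x_l$ are primitive in the Hopf algebra $R_\phi$ of Lemma \ref{lem:slice}. The element $y$ has label $1$ and is joined to $x_l$, so $y=0$. Now \eqref{eq:y} gives $x_{jji}=x_{jjk}=0$. Modulo $x_{jjk}$ we have $[x_{ijk},x_j]_c=y$, so this relation holds too.
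\end{proof}

\subsection{Non-diagonal type}

\begin{prop}\label{prop:nondiagonal}
Let $V$ be connected, not of diagonal type, and not of type $\alpha_2$ or $\alpha_3$. Then $R$ is central.
\end{prop}

\begin{proof}
By degeneration and Lemma \ref{lem:finite}, we may assume that $R$ is multigraded and $G$ is finite.

If $V$ is folded, take $\sigma$ as in Theorem \ref{thm:ALS}. All components of $V^\sigma$ have rank at least $4$. So $R^\sigma$ is central by Proposition \ref{prop:ADE}, and hence so is $R$.

Suppose that $V$ is not folded and $R$ is not central. Take $W$ as in Lemma \ref{lem:witness}, of degree $\alpha$. The tuple $N=(M_1,\dots,M_\theta,W)$ is connected, and its Nichols algebra has finite $\GK$. So Theorems \ref{thm:growth} and \ref{thm:HV} apply. Case (1) is excluded because $V$ is not folded.

In case (2), $V$ is simple. Its support is a conjugacy class that generates the non-abelian group $G$, so it is a non-commutative indecomposable rack. Hence $V=N_1$ and the third alternative is excluded. Since $q_V=-1$, \eqref{eq:label} gives $q_W=(-1)^n$, where $n$ is the degree of $W$. This excludes the second alternative. In the first one, the elements of $\supp W$ are products of $n$ odd permutations and are even. So $n$ is even and $q_W=1$, which contradicts $\dim\toba(N)<\infty$.

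In case (3), $V$ is connected with non-commutative support, so $V=N_2\oplus N_3$ and $W=N_1$. In type $\beta_3''$, \eqref{eq:label} gives $p=\pm1$, which is false. In type $\beta_3'$, let $W$ have degree $a$ in $N_2$ and degree $b$ in $N_3$. The supports of $W$ and $N_2$ are central, so the action on $\supp N_3$ shows that $b$ is even. Computing $c^2$ on $W\ot N_2$, we get $p^{2a-b}=p^{-1}$. This is impossible, since $p$ has order $6$.
\end{proof}

\section{The exceptional cases}\label{sec:exceptions}

\begin{prop}\label{prop:exceptions}
Let $V$ be of Cartan type $A_2$ or $A_3$ with $q=-1$, or of type $\alpha_2$ or $\alpha_3$, or the sum of two unjoined points with label $-1$. Then $V$ has a family of multigraded pre-Nichols algebras of finite $\GK$ that has no common cover of finite $\GK$.
\end{prop}

\begin{proof}
By degeneration it is enough to exclude multigraded covers. In particular we may twist $V$.

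\smallskip
\emph{Two points.} After twisting, $V$ is an odd super vector space. Take the enveloping algebras of the free nilpotent Lie superalgebras on $V$, as in \cite{ASa}. Their only common cover is $T(V)$.

\smallskip
\emph{Types $A_2$ and $A_3$.} Consider a braiding matrix over $\ku[v^{\pm1}]$, with vertices $i,j,k$, such that
\[
q_{ii}=-1,\quad q_{jj}=v,\quad q_{kk}=v^3,\quad q_{ij}q_{ji}=v^{-1},\quad q_{jk}q_{kj}=v^{-3},\quad q_{ik}q_{ki}=1.
\]
In rank two, omit the vertex $i$. We can choose it so that it specializes to the matrix of $V$ at $v=-1$. Over $\ku(v)$ it is of type $\mathbf G(3)$, respectively $G_2$, and has finite root system \cite{H}. So its Nichols algebra has finite $\GK$. That algebra has no relation in degree $2\alpha_j+\alpha_k$.

Let $U$ be its $\ku[v^{\pm1}]$-subalgebra generated by the basis vectors. It is a Hopf algebra whose homogeneous components are free modules. Hence $U/(v+1)U$ is a multigraded pre-Nichols algebra of $V$ with the same Hilbert function, in which $x_{jjk}\ne0$.

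By symmetry we obtain two algebras $R_1,R_2$ of finite $\GK$. In type $A_2$ they satisfy $x_{112}\ne0$ and $x_{221}\ne0$, respectively. In type $A_3$ they satisfy $x_{221}\ne0$ and $x_{223}\ne0$, respectively. In a multigraded common cover, both elements are nonzero and primitive. Together with $V$ they span a braided space of Cartan type $A_3^{(1)}$, respectively $D_4^{(1)}$. By Lemma \ref{lem:known} the cover has infinite $\GK$.

\smallskip
\emph{Types $\alpha_2$ and $\alpha_3$.} We may assume that $G$ is finite, and work with $V^\sigma=V_+\oplus V_-$ as described after Theorem \ref{thm:ALS}. We must construct pre-Nichols algebras of $V^\sigma$ that lie in $\yd$.

Choose $f\colon G\to\{\pm1\}$ with $f(1)=1$ and $f(\kappa g)=-f(g)$. Let $\tau$ act on $T(V^\sigma)_g$ by $f(g)$. The $G$-degrees that occur in a given multidegree lie in one coset of $\{1,\kappa\}$. Hence a multigraded subspace is $G$-graded if and only if it is $\tau$-stable. For the same reason, $\tau$ respects the product and the coproduct up to signs that depend only on multidegrees. It interchanges $V_+$ and $V_-$. It also commutes with $c$ on $V^\sigma\ot V^\sigma$, so it preserves $[V_+,V_-]_c$.

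Let $I_a\subset T(V_+)$ be the defining ideal of $R_a$, $a=1,2$. Then $\tau(I_a)$ is a multigraded Hopf ideal of $T(V_-)$. The Hopf ideal
\[
\langle I_a,\ \tau(I_a),\ [V_+,V_-]_c\rangle\subset T(V^\sigma)
\]
is multigraded and stable under $\tau$ and $G$. So the quotient $R_a'$ is a pre-Nichols algebra in $\yd$. It is the braided tensor product of $R_a$ and $T(V_-)/\tau(I_a)$, hence it has finite $\GK$.

In a common cover of $R_1'$ and $R_2'$, the subalgebra generated by $V_+$ covers $R_1$ and $R_2$. So it has infinite $\GK$. Applying the inverse of the equivalence defined by $\sigma$, we obtain the required algebras for $V$.
\end{proof}

\begin{remark}\label{rem:gamma}
Let $V$ be of type $\gamma_\theta$ with $G$ finite. By the proof of Proposition \ref{prop:ADE}, the distinguished pre-Nichols algebra $\wtoba$ of $V^\sigma$ is eminent. The operator $\tau$, defined as above, permutes the multigraded pre-Nichols algebras of $V^\sigma$ with finite $\GK$. So it fixes $\wtoba$, which therefore lies in $\yd$. Thus $\htoba(V)^\sigma=\wtoba$. Since $V^\sigma$ is of type $A_{2\theta-1}$, we get $\GK\htoba(V)=\theta(2\theta-1)$.
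\end{remark}

\end{document}
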